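# Parareal exponential scheme with recycled characteristics for the Navier–Stokes equations at arbitrary Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parareal algorithms are known to slow down or diverge as convection comes to dominate diffusion. We construct one whose convergence does not depend on the viscosity, for the incompressible Navier–Stokes and Euler equations on the torus in two and three dimensions. Its coarse propagator is a single exponential Euler step, taken along the characteristics that the fine propagator produced in the previous iteration. With coarse step size $\tau$, the error after $k$ iterations is of size $(C\tau)^{k+1}$ on any bounded interval on which the vorticity stays in $H^5$. The constant is independent of $k$ and of the viscosity $\nu\in[0,1]$, and the required regularity does not grow with $k$. The estimate is stable under inexact evaluation of the propagators, with no CFL condition on $\tau$. For the Euler equations the convergence is superlinear.

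**AMS subject classification:** 65M12, 65M25, 65Y05, 76D05

**Key Words:** Navier–Stokes equations, parareal algorithm, exponential integrator, method of characteristics, vanishing viscosity

## 1 Introduction

Flows at high Reynolds number need fine meshes and correspondingly many time steps. Once parallelism in space is exhausted, further speed has to come from the time direction. Time-parallel methods are well developed for diffusive problems, while problems dominated by transport remain a central difficulty of the subject (see [10] and references therein).

The parareal algorithm [15] corrects a cheap serial propagator $\mathcal G$ of step size $\tau$ by an accurate propagator $\mathcal F$ that runs on all subintervals at once. Each iteration gains one order if the defect $\mathcal F-\mathcal G$ has Lipschitz constant $O(\tau^2)$ in a norm in which $\mathcal G$ is stable [8]. For partial differential equations the defect usually loses derivatives. The regularity needed then grows with the iteration number, and without diffusion the iteration can be unstable [1, 9]. The instability has been traced to phase errors of the coarse propagator [18].

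Parareal was applied early to the Navier–Stokes equations [7], but the study [20] found that its convergence deteriorates as the viscosity decreases, in a way that depends on the spatial resolution. Proposed remedies include projections [3] and semi-Lagrangian coarse propagators [19]. The work closest to ours is [4], where coarse departure points for linear advection are built from fine-grid characteristics. That approach is extended to scalar conservation laws in [5], with numerical evidence of fast convergence.

For semilinear equations there is a rigorous way around the loss of derivatives. Hong, Wang and Zhang [11], studying damped stochastic Schrödinger equations, place the unbounded operator in a semigroup shared by both propagators. It then cancels from the defect, and the iteration can be analyzed in $L^2$ for every $k$. Semilinear parabolic equations are treated in [2, 13], and Lin and Zhou [14] recently obtained the rate $(C\tau)^k$ for nonlinear Schrödinger equations with low-regularity coarse propagators. To our knowledge, no parareal algorithm has been proved to converge for the Navier–Stokes equations at a rate independent of both the viscosity and the spatial resolution.

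Two obstacles prevent a direct use of the idea of [11]. First, the unbounded operator $u\cdot\nabla$ depends on the unknown, so there is no fixed semigroup to share. Any error in the characteristics, however small, becomes a phase error of order one at high frequencies. Second, transport and diffusion do not commute. Even with exact characteristics, splitting them leaves a defect whose viscosity-independent bound is only $O(\tau)$ per step, and this gains nothing over $T/\tau$ steps.

In this paper we let the two propagators share the flow map of the previous iterate. The coarse propagator adds only the displacement caused by the latest change in velocity, which keeps all iterates bounded in one Sobolev space. We then bound the defect by the energy that one step dissipates, which is summable in time uniformly in $\nu$. The result, for the vorticity $\omega$ and exact propagators, is
$$\max_n\|\omega_n^{(k)}-\omega(T_n)\|_{L^2}\le C_0e^{C_0T}(C_0\tau)^{k+1}\qquad\text{for all }k\ge0,\ \nu\in[0,1],$$
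where $C_0$ depends only on the $H^5$ bounds of the solution and the force. Besides [4, 11], we use three classical ideas: stepping along characteristics [17], the absence of derivative loss in Lagrangian variables [6], and boundedness in a high norm combined with contraction in a low norm [12].

Section 2 fixes the setting and defines the algorithm. Section 3 contains the estimates on one subinterval. Section 4 proves convergence, including the case of inexact propagators, and Section 5 discusses cost and scope. Three auxiliary lemmas are proved in the Appendix.

## 2 Preliminaries

We consider the vorticity equation on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\in\{2,3\}$:
$$\partial_t\omega+(K\omega\cdot\nabla)\omega=\nu\Delta\omega+B(\omega,\omega)+f,\qquad \omega(0)=\omega_0. \tag{2.1}$$
For $d=2$, $\omega$ is scalar, $K=\nabla^\perp\Delta^{-1}$ and $B=0$. For $d=3$, $\omega$ is a vector field, $K=\operatorname{curl}(-\Delta)^{-1}$ and $B(v,w)=(v\cdot\nabla)Kw$. In both cases $K$ annihilates constants.

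If $\omega_0$ and $f$ are the curls of a mean-zero incompressible velocity and a mean-zero force, then $u=K\omega$ solves the Navier–Stokes equations for $\nu>0$ and the Euler equations for $\nu=0$. We regard (2.1) as an equation for arbitrary real fields, so no constraint is imposed on the iterates. The field $Kw$ is divergence free for every $w$.

### 2.1 Notations

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2$, $|\cdot|_\infty$ for the supremum norm, and $\|w\|_r^2=\sum_{|\beta|\le r}\|\partial^\beta w\|^2$. We use freely the embedding $H^2\subset L^\infty$, the bound $\|Kw\|_{r+1}\le C\|w\|_r$, and the product estimate $\|pq\|_r\le C(|p|_\infty\|q\|_r+\|p\|_r|q|_\infty)$. They give
$$\|B(v,w)\|\le C\min\{\|v\|_2\|w\|,\ \|v\|\|w\|_2\},\qquad \|B(w,w)\|_r\le C\|w\|_2\|w\|_r. \tag{2.2}$$

**Assumption 1.** We have $\nu\in[0,1]$ and $f\in C([0,T];H^5)$. Equation (2.1) has a solution $\omega\in C([0,T];H^5)$, and $\|\omega(t)\|_5\le M_*$, $\|f(t)\|_5\le M_*$ on $[0,T]$.

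For data in $H^5$ this holds with $M_*$ independent of $\nu$, for every $T$ when $d=2$ and up to a time independent of $\nu$ when $d=3$ (see [16, Chapter 3]).

**Throughout, $C$ and $c$ are positive constants depending only on $M_*$.** In Sections 2 and 3 we assume $\tau\le c\le 1$, and we set
$$\mathcal B:=\{v\in H^5:\ \|v\|_4\le M_*+1\}.$$

Let $S(t):=e^{\nu t\Delta}$. We define the dissipation over one step and an associated norm by
$$D(\varphi)^2:=\|\varphi\|^2-\|S(\tau)\varphi\|^2=2\nu\int_0^\tau\|\nabla S(t)\varphi\|^2dt,\qquad \|\varphi\|_*^2:=D(\varphi)^2+\tau\|\varphi\|^2 .$$
The functional $D$ is a seminorm, and
$$\|S(t)\varphi\|_*\le\|\varphi\|_*\le\sqrt2\,\|\varphi\|,\qquad \|\varphi\|_*^2\le2\tau\|\varphi\|_1^2. \tag{2.3}$$

**Lemma 2.1.** *Let $r\in\{5,6\}$ and $\Phi=\mathrm{id}+b$ with $\|b\|_r\le c$. Then $\Phi$ is a diffeomorphism of $\mathbb T^d$, and $\|w\circ\Phi\|_j\le(1+C\|b\|_r)\|w\|_j$ for $0\le j\le r$.*

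**Lemma 2.2.** *For $\Phi$ as in Lemma 2.1 and $\varphi\in H^1$, we have $D(\varphi)\le C\,D(\varphi\circ\Phi)$.*

### 2.2 Framework of parallelization in time

#### 2.2.1 Interval partition

We split $[0,T]$ at the points $T_n=n\tau$, where $\tau=T/N$. Each subinterval is assigned to one processor.

#### 2.2.2 Time-parallel computation

Given $v\in\mathcal B$, let $v(t)$, $0\le t\le\tau$, solve (2.1) with force $f(T_n+t)$ and $v(0)=v$. Let $X_t$ be the flow of its velocity:
$$a(t):=Kv(t),\qquad \partial_tX_t=a(t)\circ X_t,\qquad X_0=\mathrm{id}.$$
The maps $X_t$ preserve volume. The $n$-th processor returns
$$\mathcal F_n(v):=v(\tau)\qquad\text{and}\qquad Y_{n,v}:=X_\tau^{-1}.$$
The second output is the value at time $\tau$ of the solution of $\partial_tY+a\cdot\nabla Y=0$, $Y(0)=\mathrm{id}$. It costs $d$ additional transported scalars.

**Lemma 2.3.** *Let $v\in\mathcal B$ and $\mu\ge1+\|v\|_5$. Then $v(t)$ exists and is unique on $[0,\tau]$, and*
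$$\|v(t)\|_4\le C,\qquad \|v(t)\|_5^2+\nu\int_0^\tau\|v(s)\|_6^2ds\le C\mu^2,\qquad \|X_t^{\pm1}-\mathrm{id}\|_5\le C\tau .$$
*If moreover $\tau\mu\le c$, then $\|X_t-\mathrm{id}\|_6\le C\tau\mu$.*

Let $g:=(\nabla X_t)^{-1}(\nabla X_t)^{-\top}$, where $\nabla X_t$ is the Jacobian matrix. Since $X_t$ preserves volume, a change of variables shows that
$$\partial_t\zeta+a\cdot\nabla\zeta=\nu\Delta\zeta+q\quad\Longrightarrow\quad \partial_t(\zeta\circ X_t)=\nu\operatorname{div}\big(g\nabla(\zeta\circ X_t)\big)+q\circ X_t. \tag{2.4}$$
The entries of $g$ are polynomials in those of $\nabla X_t$, because $\det\nabla X_t=1$. Lemma 2.3 therefore gives
$$|g-I|_\infty\le C\tau,\qquad\text{and}\qquad \|g-I\|_5\le C\tau\mu\ \text{ if }\tau\mu\le c. \tag{2.5}$$

#### 2.2.3 Correction

The coarse propagator acts on a new value $w$ and uses the flow map of the old value $v$:
$$\mathcal G_n(w;v):=\Big[S(\tau)\big(w\circ Z_w+\tau B(w,w)\big)\Big]\circ Y_{n,v},\qquad Z_w:=\mathrm{id}-\tau K(w-v). \tag{2.6}$$
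For $w,v\in\mathcal B$ we have $\|Z_w-\mathrm{id}\|_5\le C\tau$. The correction has the usual parareal form:
$$\mathcal P_n(w;v):=\mathcal G_n(w;v)+\mathcal F_n(v)-\mathcal G_n(v;v),\qquad \omega_{n+1}^{(k)}=\mathcal P_n\big(\omega_n^{(k)};\omega_n^{(k-1)}\big),\quad k\ge0. \tag{2.7}$$
All fine computations in iteration $k$ start from values of iteration $k-1$, so they are independent of one another.

#### 2.2.4 Initialization

We set $\omega_0^{(k)}=\omega_0$ for $k\ge0$, and $\omega_n^{(-1)}=0$ for all $n$. When $f=0$, the sweep $k=0$ needs no fine computation and is the semi-Lagrangian exponential Euler scheme.

**Remark 1.** A semi-Lagrangian coarse step alone does not suffice. Consider $\partial_tw+t\,\partial_1w=0$ with $T=\sqrt{2\pi}$, and let $\mathcal G$ transport with the velocity frozen at $T_n$. Its characteristics are off by $\tau^2/2$, so $\mathcal F=-\mathcal G$ on the mode $e^{iN^2x_1}$. On this mode the $k$-th classical parareal iterate at time $T$ is the coarse solution multiplied by
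$$\sum_{j\le k}\binom Nj(-2)^j .$$
For data of unit $H^5$ norm and fixed $k\ge1$, the $L^2$ error is thus of size $N^{k-10}$. It is unbounded as $\tau\to0$ once $k>10$.

## 3 Parareal exponential scheme on one subinterval

In this section $n$ is fixed, $v,w\in\mathcal B$, and $v(t)$, $a$, $X_t$, $g$ are those of Section 2.2.2.

### 3.1 Stability without loss of derivatives

The first result shows that the correction preserves $H^5$ regularity, with a growth rate that depends only on $H^4$ bounds.

**Theorem 3.1.** *Let Assumption 1 hold and $\mu:=1+\max\{\|v\|_5,\|w\|_5\}$. If $\tau\mu\le c$, then*
$$1+\|\mathcal P_n(w;v)\|_5\le(1+C\tau)\mu .$$

*Proof.* Put $\Theta(t):=v(t)\circ X_t$. By (2.6) and (2.7),
$$\mathcal P_n(w;v)\circ X_\tau=S(\tau)(w\circ Z_w)+\tau S(\tau)\big(B(w,w)-B(v,v)\big)+\big(\Theta(\tau)-S(\tau)v\big)=:I+II+III .$$
Lemma 2.1 gives $\|I\|_5\le(1+C\tau)\|w\|_5$, and (2.2) gives $\|II\|_5\le C\tau\mu$.

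By (2.4), with $p:=(g-I)\nabla\Theta$,
$$III=\nu\int_0^\tau S(\tau-t)\operatorname{div}p\,dt+\int_0^\tau S(\tau-t)\big[\big(B(v(t),v(t))+f(T_n+t)\big)\circ X_t\big]dt .$$
The second integral has $H^5$ norm at most $C\tau\mu$, by (2.2) and Lemmas 2.1 and 2.3.

The first integral vanishes if $\nu=0$. Otherwise it equals $y(\tau)$, where $\partial_ty=\nu\Delta y+\nu\operatorname{div}p$ and $y(0)=0$. The energy identity yields
$$\|y(\tau)\|_5^2\le\frac\nu2\int_0^\tau\|p\|_5^2dt .$$
By the product estimate, (2.5), and Lemmas 2.1 and 2.3,
$$\|p\|_5\le C\big(|g-I|_\infty\|\Theta\|_6+\|g-I\|_5|\nabla\Theta|_\infty\big)\le C\tau\big(\|v(t)\|_6+\mu\big).$$
Lemma 2.3 then gives $\|y(\tau)\|_5\le C\tau\mu$.

Finally, composition with $X_\tau^{-1}$ increases the $H^5$ norm by a factor of at most $1+C\tau$. ∎

### 3.2 The defect of the coarse propagator

Write $z:=\omega(T_n)$ and $z(t):=\omega(T_n+t)$, so that $z\in\mathcal B$ and $\mathcal F_n(z)=\omega(T_{n+1})$. In the Lagrangian coordinates of $v$, the defect is
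$$\rho:=\big[\mathcal F_n(z)-\mathcal F_n(v)-\mathcal G_n(z;v)+\mathcal G_n(v;v)\big]\circ X_\tau .$$
The following estimate involves no derivative of $z-v$ and is uniform in $\nu$.

**Theorem 3.2.** *Let Assumption 1 hold. Then for all $\varphi\in L^2$,*
$$|\langle\rho,\varphi\rangle|\le C\tau\,\|z-v\|_*\,\|\varphi\|_* .$$

*Proof.* By density we may take $\varphi$ smooth. Put $e:=z-v$ and $\zeta(t):=z(t)-v(t)$. The force cancels in the difference, and
$$\partial_t\zeta+a\cdot\nabla\zeta=\nu\Delta\zeta+L(t)\zeta,\qquad L(t)\phi:=-(K\phi\cdot\nabla)z(t)+B(\phi,z(t))+B(v(t),\phi). \tag{3.1}$$

*Step 1: bounds on $L$.* Each entry of $L(t)$ is a finite sum of operators $\sigma(t,x)\,\mathsf M$. Up to sign, $\sigma$ is an entry of $\nabla z(t)$, $\nabla Kz(t)$ or $v(t)$. The operator $\mathsf M$ is the identity or an entry of $K$ or $\nabla K$.

We have $\|z(t)\|_5+\|v(t)\|_4\le C$, and (2.1) gives $\|\partial_tz\|_3+\|\partial_tv\|_2\le C$. Hence $|\sigma|_\infty+|\nabla\sigma|_\infty+|\partial_t\sigma|_\infty\le C$.

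The symbol $m$ of $\mathsf M$ is bounded on $\mathbb Z^d$. Away from the origin it is smooth and homogeneous of degree $0$ or $-1$. Therefore
$$|\xi'|\,|m(\xi)-m(\xi')|\le C|\xi-\xi'|,\qquad \xi,\xi'\in\mathbb Z^d .$$
Indeed, this follows from boundedness if $|\xi-\xi'|\ge|\xi'|/2$, and from the mean value theorem otherwise. The commutator $[a\cdot\nabla,\mathsf M]$ has Fourier kernel
$$i\,\hat a(\xi-\xi')\cdot\xi'\,\big(m(\xi')-m(\xi)\big).$$
By Young's inequality its norm on $L^2$ is at most $C\sum_\xi|\xi||\hat a(\xi)|\le C\|a\|_3\le C$.

Since $[a\cdot\nabla,\sigma\mathsf M]=(a\cdot\nabla\sigma)\mathsf M+\sigma[a\cdot\nabla,\mathsf M]$, we conclude that
$$\|L\|_{\mathcal L(L^2)}+\|\partial_tL\|_{\mathcal L(L^2)}+\|[a\cdot\nabla,L]\|_{\mathcal L(L^2)}+\|L\|_{\mathcal L(H^1)}+\|L^*\|_{\mathcal L(H^1)}\le C. \tag{3.2}$$

*Step 2: dissipation of $\zeta$.* Put $\theta:=\zeta\circ X_t$ and $q:=(L\zeta)\circ X_t$. By (2.4),
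$$\partial_t\theta=\nu\operatorname{div}(g\nabla\theta)+q,\qquad \|q\|\le C\|\theta\| .$$
Gronwall's inequality gives $\|\zeta\|=\|\theta\|\le C\|e\|$. The function $y:=\theta-S(t)e$ satisfies $y(0)=0$, $\|y\|\le C\|e\|$ and
$$\partial_ty=\nu\operatorname{div}(g\nabla y)+\nu\operatorname{div}\big((g-I)\nabla S(t)e\big)+q .$$
Testing with $y$ and using $g\ge\frac12I$ together with (2.5), we get
$$\nu\int_0^\tau\|\nabla y\|^2dt\le C\tau^2D(e)^2+C\tau\|e\|^2 .$$
As $\nu\le1$ and $\|\zeta\|_1\le C\|\theta\|_1$, it follows that
$$\nu\int_0^\tau\big(\|\theta\|_1^2+\|\zeta\|_1^2\big)dt\le C\|e\|_*^2. \tag{3.3}$$

*Step 3: duality.* Put $\varphi_t:=S(\tau-t)\varphi$ and $\psi_t:=\varphi_t\circ X_t^{-1}$. Then
$$\|\psi_t\|\le\|\varphi\|,\qquad \nu\int_0^\tau\big(\|\varphi_t\|_1^2+\|\psi_t\|_1^2\big)dt\le C\|\varphi\|_*^2. \tag{3.4}$$
Let $h(t):=\langle q(t),\varphi_t\rangle$. Integrating $\frac{d}{dt}\langle\theta,\varphi_t\rangle$ gives
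$$\langle\theta(\tau)-S(\tau)e,\varphi\rangle=-\nu\int_0^\tau\langle(g-I)\nabla\theta,\nabla\varphi_t\rangle dt+\int_0^\tau h(t)\,dt .$$
By (2.5), (3.3) and (3.4), the first term on the right is at most $C\tau\|e\|_*\|\varphi\|_*$ in modulus.

For the second term, $h(0)=\langle S(\tau)L(0)e,\varphi\rangle$. Equation (3.1) gives
$$(\partial_t+a\cdot\nabla)(L\zeta)=\big(\partial_tL+[a\cdot\nabla,L]+L^2\big)\zeta+\nu L\Delta\zeta ,$$
and consequently
$$h'(t)=\big\langle\big(\partial_tL+[a\cdot\nabla,L]+L^2\big)\zeta,\psi_t\big\rangle-\nu\langle\nabla\zeta,\nabla L^*\psi_t\rangle+\nu\langle\nabla q,\nabla\varphi_t\rangle .$$
Using (3.2)–(3.4) and $\|q\|_1\le C\|\zeta\|_1$, we obtain
$$\int_0^\tau|h'|\,dt\le C\tau\|e\|\|\varphi\|+C\nu\int_0^\tau\|\zeta\|_1\big(\|\psi_t\|_1+\|\varphi_t\|_1\big)dt\le C\|e\|_*\|\varphi\|_* .$$
Thus $\big|\int_0^\tau h\,dt-\tau h(0)\big|\le C\tau\|e\|_*\|\varphi\|_*$, and
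$$\big|\big\langle\theta(\tau)-S(\tau)\big(e+\tau L(0)e\big),\varphi\big\rangle\big|\le C\tau\|e\|_*\|\varphi\|_*. \tag{3.5}$$

*Step 4: the coarse step.* Since $Z_v=\mathrm{id}$ and $Z_z=\mathrm{id}-\tau Ke$, definition (2.6) gives
$$\big[\mathcal G_n(z;v)-\mathcal G_n(v;v)\big]\circ X_\tau=S(\tau)\big(e+\tau L(0)e+R\big),$$
where $R:=z\circ(\mathrm{id}-\tau Ke)-z+\tau(Ke\cdot\nabla)z$. Taylor's formula yields
$$\|R\|\le C\tau^2|\nabla^2z|_\infty|Ke|_\infty\|Ke\|\le C\tau^2\|e\| .$$
Hence $|\langle S(\tau)R,\varphi\rangle|\le C\tau\|e\|_*\|\varphi\|_*$. Because $\theta(\tau)=[\mathcal F_n(z)-\mathcal F_n(v)]\circ X_\tau$, the claim follows from (3.5). ∎

The next theorem shows that the coarse step dissipates enough energy to absorb this defect.

**Theorem 3.3.** *Let Assumption 1 hold. Then*
$$\|\mathcal P_n(w;v)-\omega(T_{n+1})\|^2+c\|w-z\|_*^2\le(1+C\tau)\|w-z\|^2+C\tau^2\|v-z\|_*^2 .$$

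*Proof.* Put $\epsilon:=w-z$. By (2.6) and (2.7),
$$\big[\mathcal P_n(w;v)-\omega(T_{n+1})\big]\circ X_\tau=S(\tau)\Psi-\rho, \tag{3.6}$$
where $\Psi:=\epsilon\circ Z_w+\Psi_1$ and
$$\Psi_1:=z\circ Z_w-z\circ Z_z+\tau\big(B(\epsilon,z)+B(w,\epsilon)\big).$$
Since $Z_w-Z_z=-\tau K\epsilon$ and $|\nabla z|_\infty\le C$, estimate (2.2) gives $\|\Psi_1\|\le C\tau\|\epsilon\|$. Lemmas 2.1 and 2.2 then imply
$$\|\Psi\|\le(1+C\tau)\|\epsilon\|,\qquad D(\epsilon)\le C\,D(\Psi)+C\tau\|\epsilon\|. \tag{3.7}$$

Theorem 3.2 with $\varphi=\rho$, together with (2.3), gives $\|\rho\|\le C\tau\|v-z\|_*$. With $\varphi=S(\tau)\Psi$ it gives
$$2|\langle\rho,S(\tau)\Psi\rangle|\le\tfrac12\|\Psi\|_*^2+C\tau^2\|v-z\|_*^2 .$$
As $X_\tau$ preserves volume and $\|S(\tau)\Psi\|^2=\|\Psi\|^2-D(\Psi)^2$, we deduce from (3.6) that
$$\|\mathcal P_n(w;v)-\omega(T_{n+1})\|^2\le\Big(1+\frac\tau2\Big)\|\Psi\|^2-\frac12D(\Psi)^2+C\tau^2\|v-z\|_*^2 .$$
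By (3.7), $D(\Psi)^2\ge c\|\epsilon\|_*^2-C\tau\|\epsilon\|^2$, which completes the proof. ∎

## 4 Application to the Navier–Stokes and Euler equations

### 4.1 Convergence at arbitrary Reynolds number

An implementation evaluates the flow map, the fine propagator and the compositions only approximately. We collect these errors in one parameter $\eta\ge0$. The case $\eta=0$ is algorithm (2.7).

**Assumption 2.** Let $p$ be the value that (2.7) prescribes from previously stored values, or $p=\omega_0$ at $n=0$. The value $\tilde p$ actually stored satisfies
$$\|\tilde p-p\|\le\tau\eta\,(1+\|p\|_5),\qquad \|\tilde p\|_5\le\|p\|_5+\tau .$$

The stored values are still denoted by $\omega_n^{(k)}$. Our main result is the following.

**Theorem 4.1.** *Let Assumptions 1 and 2 hold. There exist $C_0=C_0(M_*)$ and $\tau_0=\tau_0(M_*,T)>0$, both independent of $\nu\in[0,1]$, such that for $\tau,\eta\le\tau_0$ the algorithm is well defined and gains one order in every iteration. More precisely, for all $k\ge0$ and $0\le n\le N$,*
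$$\|\omega_n^{(k)}\|_5\le C_0e^{C_0T},\qquad \|\omega_n^{(k)}-\omega(T_n)\|\le C_0e^{C_0T}\big[(C_0\tau)^{k+1}+\eta\big].$$

*Proof.* Let $C_1$ be the constant $C$ of Theorem 3.1 increased by one, and put
$$\mu_n:=(M_*+2)(1+C_1\tau)^n,\qquad M:=(M_*+2)e^{C_1T}\ge\mu_N .$$
Take $\tau_0$ so small that $\tau M\le c$, as Theorem 3.1 requires. Write $\epsilon_n^{(k)}:=\omega_n^{(k)}-\omega(T_n)$. We prove by induction on $n$, for all $k$ at once, that
$$\omega_n^{(k)}\in\mathcal B,\qquad 1+\|\omega_n^{(k)}\|_5\le\mu_n,\qquad k\ge-1. \tag{4.1}$$
This is clear for $k=-1$, and it holds for $n=0$ by Assumption 2.

Suppose that (4.1) holds for all $n<m$, where $m\le N$. Then $\omega_m^{(k)}$ is defined for every $k\ge0$. Theorem 3.1 and Assumption 2 give $1+\|\omega_m^{(k)}\|_5\le\mu_m$. It remains to bound the $H^4$ norm.

Up to time $T_m$, each stored value differs from the prescribed one by at most $\tau M\eta$ in $L^2$. We combine Theorem 3.3 with the inequality $(x+y)^2\le(1+\tau)x^2+2\tau^{-1}y^2$. This gives constants $C_2\ge1\ge c_2>0$, depending only on $M_*$, such that for $n<m$ and $k\ge0$,
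$$\|\epsilon_{n+1}^{(k)}\|^2+c_2\|\epsilon_n^{(k)}\|_*^2\le\beta\|\epsilon_n^{(k)}\|^2+C_2\tau^2\|\epsilon_n^{(k-1)}\|_*^2+2\tau M^2\eta^2, \tag{4.2}$$
where $\beta:=1+C_2\tau$. Set
$$E^{(k)}:=c_2\sum_{n=0}^{m-1}\beta^{-n-1}\|\epsilon_n^{(k)}\|_*^2,\qquad \gamma:=\frac{C_2\tau^2}{c_2},$$
and decrease $\tau_0$ so that $\gamma\le\frac12$.

Multiply (4.2) by $\beta^{-n-1}$ and sum over $n<m$. Since $\tau\sum_{n\ge0}\beta^{-n-1}=1/C_2\le1$ and $\|\epsilon_0^{(k)}\|\le M\eta$, we obtain
$$\beta^{-m}\|\epsilon_m^{(k)}\|^2+E^{(k)}\le\gamma E^{(k-1)}+3M^2\eta^2 .$$
Because $\epsilon_n^{(-1)}=-\omega(T_n)$, estimate (2.3) gives $E^{(-1)}\le2M_*^2$. Iterating in $k$, we arrive at
$$\|\epsilon_m^{(k)}\|^2\le e^{C_2T}\big(2M_*^2\gamma^{k+1}+6M^2\eta^2\big),\qquad k\ge0. \tag{4.3}$$

By interpolation,
$$\|\epsilon_m^{(k)}\|_4\le C\|\epsilon_m^{(k)}\|^{1/5}\|\epsilon_m^{(k)}\|_5^{4/5}\le Ce^{C_2T/10}\big(2M_*^2\gamma+6M^2\eta^2\big)^{1/10}(M+M_*)^{4/5}.$$
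The right-hand side does not depend on $m$, $k$ or $\nu$. It is at most one when $\tau_0(M_*,T)$ is small enough. Hence $\omega_m^{(k)}\in\mathcal B$, which closes the induction.

The two assertions now follow from (4.1) and (4.3). ∎

**Remark 2.** The theorem bounds the velocity error $K\omega_n^{(k)}-u(T_n)$ in $H^1$. For $\eta=0$, interpolation between its two estimates also gives geometric convergence of the vorticity in $H^r$ for every $r<5$.

**Remark 3.** Let $\Pi_\Lambda$ be the projection onto the Fourier modes $|\xi|\le\Lambda$, with $\Lambda\ge1$. Suppose that $\tilde p=\Pi_\Lambda(p+r)$, where the evaluation error satisfies $\|r\|\le c\tau\Lambda^{-5}$. Then Assumption 2 holds with $\eta=C\tau^{-1}\Lambda^{-5}$. Theorem 4.1 therefore applies to all sufficiently large $\Lambda$ with the same factor $C_0\tau$. In particular, refining the mesh does not force a smaller coarse step.

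### 4.2 Superlinear convergence in the inviscid case

Without viscosity, the error recursion takes the triangular form used in [9, 11], and a factorial is gained.

**Theorem 4.2.** *Let Assumption 1 hold with $\nu=0$, and let $\eta=0$ and $\tau\le\tau_0$. Then*
$$\max_{0\le n\le N}\|\omega_n^{(k)}-\omega(T_n)\|\le M_*e^{CT}\,\frac{(CT\tau)^{k+1}}{(k+1)!},\qquad k\ge0 .$$

*Proof.* All iterates belong to $\mathcal B$ by (4.1). Since $D=0$, we have $\|\cdot\|_*=\sqrt\tau\,\|\cdot\|$, and Theorem 3.2 reads $\|\rho\|\le C\tau^2\|z-v\|$. By (3.6) and (3.7),
$$\|\epsilon_{n+1}^{(k)}\|\le(1+C\tau)\|\epsilon_n^{(k)}\|+C\tau^2\|\epsilon_n^{(k-1)}\| .$$
Moreover $\|\epsilon_n^{(-1)}\|\le M_*$, and $\epsilon_0^{(k)}=0$ for $k\ge0$. Induction on $n$ with Pascal's rule gives
$$\|\epsilon_n^{(k)}\|\le M_*(1+C\tau)^n\binom n{k+1}(C\tau^2)^{k+1}.$$
The claim follows from $\binom n{k+1}\le N^{k+1}/(k+1)!$ and $N\tau=T$. ∎

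## 5 Cost and scope

The serial part of the algorithm is evaluated as
$$\mathcal P_n(w;v)=\mathcal F_n(v)+\Big[S(\tau)\big(w\circ Z_w-v+\tau B(w,w)-\tau B(v,v)\big)\Big]\circ Y_{n,v}.$$
One step needs two interpolations and a bounded number of Fourier transforms. It involves no implicit solve and no substeps.

Suppose that a fine propagation takes $J$ steps of size $\delta t=\tau/J$, and that one correction costs about as much as one fine step. On $N$ processors, $k$ iterations then take time $O((k+1)(N+J))$, against $NJ$ for serial integration. Take $J=N$ and a tolerance $\delta t^{\,p}$ with $p$ a fixed integer. By Theorem 4.1, $k=2p$ iterations bring the iteration error below this tolerance for small $\tau$. In this cost model the speedup is proportional to the number of processors, uniformly in the Reynolds number.

The results concern smooth periodic flows, and do not cover walls or boundary layers. They are uniform in $\nu$ but not in $T$: the prefactor $e^{C_0T}$ and the threshold $\tau_0$ depend on the interval, in line with the difficulties reported for long chaotic simulations [21]. The fine solver enters through Assumption 2, which we have not verified for a particular code. We report no numerical experiments.

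## Appendix

### Proof of Lemma 2.1

For small $c$ we have $|\nabla b|_\infty\le\frac12$. Thus $\Phi$ is a diffeomorphism with Jacobian determinant $1+O(\|b\|_r)$, which proves the case $j=0$.

For $1\le|\beta|\le j$, the chain rule expresses $\partial^\beta(w\circ\Phi)-(\partial^\beta w)\circ\Phi$ as a finite sum of terms
$$\big((\partial^\alpha w)\circ\Phi\big)\,\partial^{\beta_1}b_{i_1}\cdots\partial^{\beta_l}b_{i_l},\qquad l,\ |\alpha|,\ |\beta_i|\ge1,\qquad \sum_i(|\beta_i|-1)=|\beta|-|\alpha| .$$
If all $|\beta_i|\le r-2$, we estimate the factors containing $b$ in $L^\infty$ and the first factor in $L^2$.

Otherwise exactly one factor has $|\beta_i|\ge r-1$, because $2(r-2)>r-1$. In that case $|\alpha|\le j-3$. We estimate that factor in $L^2$ and all the others in $L^\infty$.

In both cases the term has $L^2$ norm at most $C\|b\|_r\|w\|_j$, and the lemma follows. ∎

### Proof of Lemma 2.2

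We may assume $\nu>0$. Define
$$\kappa(\varphi):=\inf\big\{\|\varphi_0\|+\sqrt{\nu\tau}\,\|\nabla\varphi_1\|:\ \varphi=\varphi_0+\varphi_1,\ \varphi_1\in H^1\big\}.$$
Since $D(\varphi_0)\le\|\varphi_0\|$ and $D(\varphi_1)\le\sqrt{2\nu\tau}\,\|\nabla\varphi_1\|$, we have $D\le\sqrt2\,\kappa$.

The quadratic form $D^2$ has Fourier symbol
$$1-e^{-2\nu\tau|\xi|^2}\ge(1-e^{-2})\min\{1,\nu\tau|\xi|^2\}.$$
Splitting $\varphi$ at $\nu\tau|\xi|^2=1$ therefore gives $\kappa\le CD$.

Finally, composition with $\Phi^{-1}$ is bounded both for $\|\cdot\|$ and for $\|\nabla\cdot\|$. Hence $\kappa(\varphi)\le C\kappa(\varphi\circ\Phi)$. ∎

### Proof of Lemma 2.3

For $|\beta|\le r$ we use the standard commutator estimate
$$\|[\partial^\beta,a\cdot\nabla]v\|\le C\big(|\nabla a|_\infty\|v\|_r+\|a\|_r|\nabla v|_\infty\big)$$
(see [16, Chapter 3]). Together with $\operatorname{div}a=0$ and (2.2), it gives for $r=4,5$
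$$\frac{d}{dt}\|v(t)\|_r^2+2\nu\|\nabla v(t)\|_r^2\le C\|v(t)\|_4\|v(t)\|_r^2+2M_*\|v(t)\|_r .$$
For $r=4$ this bounds $\|v(t)\|_4$ by $C$ on an interval of length $c$. For $r=5$ the inequality is then linear in $\|v(t)\|_5^2$, and Gronwall's inequality gives the second bound of the lemma.

Existence follows from these estimates by the usual Galerkin argument, and uniqueness from the $L^2$ estimate for a difference of solutions. Neither uses $\operatorname{div}v=0$.

Next, $b(t):=X_t-\mathrm{id}$ satisfies $b(t)=\int_0^ta(s)\circ X_s\,ds$. As long as $\|b\|_r\le c$, Lemma 2.1 gives
$$\|b(t)\|_r\le C\int_0^t\|a(s)\|_r\,ds,\qquad r=5,6 .$$
We have $\|a\|_5\le C$ and $\|a\|_6\le C\mu$. A continuity argument, applied first to a mollified $a$ and then in the limit, yields the bounds on $X_t$. The map $X_t^{-1}$ is the time-$t$ flow of the field $-a(t-\cdot)$, so the same argument applies to it. ∎
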